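\documentclass[oneside,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\B}{\mathcal B}
\newcommand{\A}{\mathcal A}
\newcommand{\1}{\mathbf 1}
\newcommand{\ep}{\epsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\Div}{div}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{hyp}{Hypothesis}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{On the Boltzmann Equation with Rough Stochastic Kinetic Transport: Global Martingale Solutions with and without Angular Cut-off}
\author{Claude}
\date{Autonomous unpublished manuscript}
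\maketitle

\begin{abstract}
We construct global martingale solutions of the Boltzmann equation with a non-smooth Stratonovich random force, for all data of finite mass, second moments and entropy. The solutions are renormalized up to a non-negative defect measure. For kernels without angular cut-off, the noise coefficients need only be bounded, measurable and divergence free in velocity, with bounded It\^o drift. For cut-off kernels, including hard spheres, we add a condition on the one-point covariance alone, which holds for every homogeneous and every locally elliptic noise. Under the regularity assumed by Punshon-Smith and Smith, the defect vanishes for all DiPerna/Lions kernels. In general it cannot be removed: for every cut-off kernel and every non-zero datum, there is a force in $C^\alpha\cap W^{1,p}_{\rm loc}$, for all $\alpha<1$ and $p<2$, for which every solution obeying the energy inequality has a non-zero defect.
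\end{abstract}

\section{Introduction}

A dilute gas whose particles all feel the same random force is modelled by
\begin{equation}\label{SB}\tag{SB}
\partial_tf+v\cdot\nabla_xf+\Div_v(f\sigma_k\circ\dot\beta_k)=\B(f,f),\qquad f|_{t=0}=f_0,
\end{equation}
on $[0,T]\times\R^{2d}$, $d\ge2$. The $\beta_k$ are independent Brownian motions, the index $k\in\mathbb N$ is summed, and the fields $\sigma_k(x,v)\in\R^d$ are divergence free in $v$.

For $\sigma=0$, global solutions with large data are due to DiPerna/Lions \cite{DL1} for kernels with angular cut-off. Alexandre/Villani \cite{AV} treated long-range interactions by allowing a defect measure in the renormalized equation; a recent preprint \cite{LN} addresses the removal of that defect for hard potentials. The stochastic problem was introduced by Punshon-Smith/Smith \cite{PS}. They obtained renormalized martingale solutions for bounded, integrable kernels under the conditions
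\begin{gather}
\textstyle\sum_k\big(\|\sigma_k\|_{L^\infty}^2+\|\nabla_v\sigma_k\|_{L^\infty}^2\big)<\infty,\label{H1}\tag{H1}\\
\sigma\in\ell^2(W^{1,2+\ep}_{\rm loc}),\label{H3}\tag{H3}\\
\sigma\cdot\nabla_v\sigma\in\ell^1(W^{1,1+\ep}_{\rm loc}),\label{H4}\tag{H4}
\end{gather}
for some $\ep>0$ (the labels are theirs). They regard the last two conditions as technical, and they leave singular kernels for later study. We know of no published extension of their theorem in either direction. Later commutator estimates for transport noise \cite{P,Pa} also differentiate the coefficients. They therefore exclude H\"older forces of Kraichnan type, which are used to model phase-space turbulence \cite{AdS,N}.

A similar difficulty is known for deterministic rough forces. Ars\'enio/Saint-Raymond \cite{AS1} obtain solutions with defect measure for the Vlasov--Maxwell--Boltzmann system without cut-off. For cut-off kernels, they identify the roughness of the force as the obstacle to constructing renormalized solutions \cite{AS2}.

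The purpose of this article is to treat both classes of kernels without differentiating the noise, and to show that a defect measure is then unavoidable.

\subsection{Notation and statement of the main results}

We write $z=(x,v)$ and $\psi=1+|z|^2$, and $B_R$ is the ball of radius $R$ in $\R^{2d}$. We set $\la f\ra=\int f\,dv$ and $\la f,\varphi\ra=\int f\varphi\,dz$. An integral without a differential is taken over all variables not held fixed. The collision operator is
\[
\B(f,f)=\iint_{\R^d\times\mathbb S^{d-1}}(f'f'_*-ff_*)\,b(|v-v_*|,\vt)\,d\theta\,dv_*,\qquad
v',v'_*=\frac{v+v_*}2\pm\frac{|v-v_*|}2\theta,
\]
where $\vt$ is the angle between $\theta$ and $v-v_*$. Since $f'f'_*$ is even in $\theta$, we may assume that $b=0$ for $\vt>\pi/2$. The parametrization in \cite{PS} is different, but it leads to the same operators and the same function $\bar b(u)=\int b(|u|,\vt)\,d\theta$. The entropy dissipation is
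\[
\mathcal D(f)=\frac14\iiint b\,\mathfrak d(f)\,d\theta\,dv_*dv,\qquad
\mathfrak d(f)=(f'f'_*-ff_*)\log\frac{f'f'_*}{ff_*}.
\]
For a function $G(r,\vt)$, put $\tilde G(r,\vt)=\cos^{-d}(\vt/2)\,G(r/\cos(\vt/2),\vt)$. We call $k\ge0$ \emph{subquadratic} if $k\in L^1_{\rm loc}(\R^d)$ and, for every $R$,
\[
\int_{|v|\le R}k(v-v_*)\,dv=o(|v_*|^2)\quad\text{as }|v_*|\to\infty.
\]

\begin{hyp}[Collision kernel]\label{hyp:b}
The kernel $b\ge0$ satisfies one of the following.
\begin{itemize}
\item[\rm(C)] The function $\bar b$ is subquadratic.
\item[\rm(NC)] The function
\[
\mathfrak m(u)=\int_{\mathbb S^{d-1}}\Big(b\,\min\{1,(1+|u|^2)\vt^2\}+|\tilde b-b|\Big)(|u|,\vt)\,d\theta
\]
is subquadratic. Moreover $b(r,\vt)\ge\Phi(r)b_0(\vt)$, where $\Phi$ is continuous and positive on $(0,\infty)$, $b_0\ge0$ and $\int b_0\,d\theta=\infty$.
\end{itemize}
\end{hyp}

Condition (C) is that of \cite{DL1}, and (NC) is modelled on \cite{AV}. The latter holds for $b=r^\gamma b_0(\vt)$ with $b_0\asymp\vt^{1-d-2s}$, $0<s<1$ and $-d<\gamma<2-2s$. For $d=3$, this includes all inverse power potentials that decay faster than the Coulomb potential.

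\begin{hyp}[Noise]\label{hyp:s}
The fields $\sigma_k$ are measurable, $\Div_v\sigma_k=0$, and both
\[
a=\frac12\sum_k\sigma_k\otimes\sigma_k\qquad\text{and}\qquad c=\Div_va
\]
belong to $L^\infty(\R^{2d})$.
\end{hyp}

This is weaker than \eqref{H1}. For a force independent of $v$, it says only that $\sum_k|\sigma_k|^2$ is bounded. We write
\[
\A\varphi=v\cdot\nabla_x\varphi+\Div_v(a\nabla_v\varphi)=v\cdot\nabla_x\varphi+c\cdot\nabla_v\varphi+a:\nabla_v^2\varphi .
\]
The next condition is used only for cut-off kernels.

\begin{hyp}[One-point covariance]\label{hyp:a}
Every point of $\R^{2d}$ has a neighborhood $O$ on which
\[
C^{-1}\sum_j\varsigma_j\otimes\varsigma_j\le a\le C\sum_j\varsigma_j\otimes\varsigma_j
\]
for some constant $C$ and some fields $\varsigma_j:O\to\R^d$ with $\sum_j\|\varsigma_j\|^2_{W^{1,2}(O)}<\infty$.
\end{hyp}

This follows from \eqref{H3}. It also holds, however rough $\sigma$ may be, if $a$ is locally uniformly elliptic or if $a$ is constant. The last case covers every statistically homogeneous force.

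Let $\mathcal R_+$ be the set of bounded, concave, non-decreasing functions $\Gamma\in C^1([0,\infty))$ with $\Gamma(0)=0$. It contains $\Gamma_m(s)=s/(1+s/m)$. For a test function $\phi\in C_c^\infty([0,T)\times\R^{2d})$, the It\^o form of the transport operator is
\[
\mathcal T_u(\phi)=-\la u(0),\phi(0)\ra-\int_0^T\la u,(\partial_t+\A)\phi\ra\,dt-\int_0^T\la u,\sigma_k\cdot\nabla_v\phi\ra\,d\beta_k .
\]
Under (C), the renormalized collision term is $\mathcal Q_\Gamma(f,\phi)=\int\phi\,\Gamma'(f)\B(f,f)$. Under (NC), the same quantity is defined for $\phi\ge0$, following \cite{AV}, by
\begin{equation}\label{Q}
\mathcal Q_\Gamma(f,\phi)=\int\phi\,\big(f\Gamma'(f)-\Gamma(f)\big)\,S*_vf+\int f_*\Gamma(f)\,\mathcal K\phi+\int b\,\phi\,f'_*\,\Theta(f,f').
\end{equation}
Here
\[
S=\int(\tilde b-b)\,d\theta,\qquad \mathcal K\phi=\lim_{n\to\infty}\int_{\vt\ge1/n}b\,(\phi'-\phi)\,d\theta,
\]
and $\Theta(s,r)=\Gamma(s)+\Gamma'(s)(r-s)-\Gamma(r)\ge0$. Lemma \ref{lem:AV} justifies this formula.

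\begin{definition}\label{def}
A \emph{renormalized martingale solution with defect measure} consists of a stochastic basis carrying $\{\beta_k\}$ and an adapted process $f\ge0$, weakly continuous in $L^1(\R^{2d})$ with $f(0)=f_0$, such that:
\begin{enumerate}
\item The variables $\sup_t\|(\psi+|\log f|)f\|_{L^1_{x,v}}$ and $\|\mathcal D(f)\|_{L^1_{t,x}}$ have finite moments of all orders.
\item Almost surely,
\begin{equation}\label{mass}
\partial_t\la f\ra+\Div_x\la vf\ra=0,\qquad\|f(t)\|_{L^1}=\|f_0\|_{L^1}.
\end{equation}
\item For each $\Gamma\in\mathcal R_+$ and each test function $\phi\ge0$, almost surely,
\begin{equation}\label{ren}
\mu_\Gamma(\phi):=\mathcal T_{\Gamma(f)}(\phi)-\mathcal Q_\Gamma(f,\phi)\ge0.
\end{equation}
\end{enumerate}
\end{definition}

We call $\mu_\Gamma$ the defect. As in \cite{AV}, conservation of mass is what makes $f$ more than a supersolution. Indeed, if the gain and loss terms are integrable, then taking $\Gamma=\Gamma_m$ and $m\to\infty$ gives a non-negative defect of total mass zero, so that \eqref{SB} holds in distributions.

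\begin{thm}\label{thm:main}
Assume Hypothesis \ref{hyp:s}, and let $f_0\ge0$ satisfy $(\psi+|\log f_0|)f_0\in L^1$.
\begin{itemize}
\item[\rm(a)] Under {\rm(NC)}, there is a renormalized martingale solution of \eqref{SB} with defect measure.
\item[\rm(b)] The same is true under {\rm(C)} and Hypothesis \ref{hyp:a}.
\item[\rm(c)] Under {\rm(C)}, \eqref{H1}, \eqref{H3} and \eqref{H4}, the solution in {\rm(b)} has strongly continuous paths in $L^1$, and $\mu_\Gamma=0$ for all $\Gamma\in C^1$ with $(1+s)\Gamma'(s)$ bounded. Thus it is a renormalized martingale solution in the sense of \cite{PS}.
\end{itemize}
In each case, for all $t\in[0,T]$,
\begin{align}
\E\la f(t),v\ra&=\la f_0,v\ra+\E\int_0^t\la f,c\ra\,ds,\label{mom}\\
\E\la f(t),\tfrac12|v|^2\ra&\le\la f_0,\tfrac12|v|^2\ra+\E\int_0^t\la f,\operatorname{tr}a+c\cdot v\ra\,ds,\label{en}
\end{align}
and almost surely, for all $t\in[0,T]$,
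\begin{equation}\label{ent}
\int f(t)\log f(t)\,dz+\int_0^t\!\!\int\mathcal D(f)\,dx\,ds\le\int f_0\log f_0\,dz.
\end{equation}
\end{thm}

Part (c) contains the main theorem of \cite{PS}. The second result shows that \eqref{H3} cannot be deleted from that theorem, and that its exponent cannot be lowered below $2$.

\begin{thm}\label{thm:sharp}
Assume {\rm(C)}, and let $f_0\ne0$ be as above. There is a noise with two non-zero coefficients such that:
\begin{enumerate}
\item The coefficients are bounded, independent of $v$, and belong to $C^\alpha\cap W^{1,p}_{\rm loc}$ for all $\alpha<1$ and $p<2$. They satisfy \eqref{H1}, \eqref{H4} and Hypothesis \ref{hyp:a}.
\item Every solution in the sense of Definition \ref{def} that obeys \eqref{en} has $\mu_\Gamma\not\equiv0$ for some $\Gamma\in\mathcal R_+$.
\end{enumerate}
\end{thm}

\begin{remark}
We do not know whether Hypothesis \ref{hyp:a} can be dropped from (b). It can fail only when $a$ is both degenerate and rough, and it holds once arbitrarily small constant fields spanning $\R^d$ are added to the noise. We make no claim that the defect vanishes under (NC).
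\end{remark}

\subsection{Outline of the deterministic theory}

In the cut-off theory \cite{DL1,Li}, approximate solutions converge weakly and their velocity averages converge strongly. This identifies the gain term and the collision frequency. The limit must then be renormalized, which requires characteristics or a commutator lemma. This is the step that uses regularity of the force.

Without cut-off, collisions give compactness in $v$ \cite{ADVW}. Combined with velocity averaging, this gives strong convergence, and renormalized inequalities pass to the limit by Fatou's lemma \cite{AV,AS1}. Our treatment of the collision operator follows these works.

\subsection{Overview of the article}

Section 2 collects facts about the collision operator. Section 3 replaces the stochastic flow, which need not exist, by a random incompressible measure on trajectories, in the spirit of Brenier \cite{Br} and Le Jan/Raimond \cite{LJR}. An energy identity of Le Bris/Lions type \cite{LBL} shows that this measure is Markov conditionally on the noise. Renormalization is then obtained from the Markov property and Jensen's inequality.

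Section 4 proves an averaging lemma for stochastic kinetic inequalities. Section 5 solves a truncated equation along the trajectories. Sections 6 and 7 study the limit, and Section 8 proves Theorem \ref{thm:main}. There, part (a) is deduced from (b) by adding a small constant noise and removing it together with the cut-off.

Section 9 proves Theorem \ref{thm:sharp}. The construction is a random, kinetic version of the finite-time mixing examples of Aizenman \cite{Ai} and Depauw \cite{De}; see \cite{EL} for nearly Lipschitz deterministic examples. The corresponding phase-space cascade is described in the physics literature in \cite{AdS,N}.

\section{Preliminaries}

\subsection{Basic properties of the collision operator}

The map $(v,v_*,\theta)\mapsto(v',v'_*,(v-v_*)/|v-v_*|)$ is a measure preserving involution which leaves $b$ invariant. For $K>1$ we have Arkeryd's inequality \cite{Ark},
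\begin{equation}\label{ark}
f'f'_*\le Kff_*+\mathfrak d(f)/\log K .
\end{equation}
Under (C), we write $\B(f,f)=Q-fL$, where $Q$ is the gain term and $L=\bar b*_vf$. Since $\int_{|v|\le R}L\,dv\le C_R\la f\psi\ra$, the bounds in Definition \ref{def} make $L$ and $Q/(1+f)$ locally integrable.

If $k$ is subquadratic, $0\le k_n\le k$ and $k_n\to0$ a.e., then
\begin{equation}\label{sub}
\sup_{v_*}\frac1{1+|v_*|^2}\int_{|v|\le R}k_n(v-v_*)\,dv\to0 .
\end{equation}
This follows from the definition for large $v_*$, and from dominated convergence for bounded $v_*$.

Recall also that $\int f|\log f|\le\int f\log f+2\la f,\psi\ra+C_d$. Hence, if $f$ satisfies \eqref{ent} and $N=\sup_t\la f(t),\psi\ra$, then for $m\ge2$,
\begin{equation}\label{LlogL}
\sup_t\|f\log f\|_{L^1}+\|\mathcal D(f)\|_{L^1}+(\log m)\sup_t\|f-f\Gamma_m'(f)\|_{L^1}\le C(1+N).
\end{equation}
The last term also controls $f-\Gamma_m(f)$, because $s\Gamma_m'(s)\le\Gamma_m(s)\le s$.

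\subsection{Singular kernels}

We use two results of \cite{ADVW}. The first is the change of variables in their cancellation lemma. For $h\ge0$, and $G\ge0$ supported in $\vt\le\pi/2$,
\begin{equation}\label{canc}
\iint G(|v-v_*|,\vt)\,h(v')\,dv\,d\theta=\iint\tilde G(|v-v_*|,\vt)\,h(v)\,dv\,d\theta .
\end{equation}
The same holds with the two particles exchanged. The second is their Fourier coercivity estimate.

\begin{lem}[\cite{ADVW}]\label{lem:coer}
Let $b_1(\vt)\ge0$ be integrable on the sphere and supported in $\vt\le\pi/2$. For $g\ge0$ and $w\in L^2(\R^d)$,
\[
\int|\hat w(\xi)|^2\int b_1\min\{1,|\xi|^2\vt^2\}\,d\theta\,d\xi\le C\iiint b_1\,g_*(w'-w)^2\,d\theta\,dv_*dv .
\]
The constant depends only on $d$, a positive lower bound for $\int g$, and an upper bound for $\int g(1+|v|+|\log g|)$.
\end{lem}

The following lemma is essentially contained in \cite{AV}.

\begin{lem}\label{lem:AV}
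Assume {\rm(NC)}. If $\phi(v)$ is supported in $|v|\le R$, then
\begin{equation}\label{Kbound}
\int\big(|\mathcal K\phi|+|\phi|\,|S(v-v_*)|\big)\,dv\le C\|\phi\|_{C^2}\int_{|v|\le R+1}\mathfrak m(v-v_*)\,dv .
\end{equation}
The kernel $b\1_{\vt\ge1/n}$ satisfies {\rm(C)}, and for this kernel the two definitions of $\mathcal Q_\Gamma$ agree.
\end{lem}

\begin{proof}
Put $u=v-v_*$. At fixed $\vt$, the vector $v'-v$ has length $|u|\sin(\vt/2)$ and mean $-u\sin^2(\vt/2)$. So the mean of $\phi'-\phi$ has modulus at most $C\|\phi\|_{C^2}\min\{1,(1+|u|^2)\vt^2\}$. This bounds $\mathcal K\phi$ for $|v|\le R+1$. For $|v|>R+1$ we have $|\phi'-\phi|\le|\phi'|\min\{1,|v'-v|^2\}$, and we apply \eqref{canc}. Since $|S|\le\mathfrak m$, this proves \eqref{Kbound}.

For the truncated kernel, $\int(b+\tilde b)\1_{\vt\ge1/n}\,d\theta\le Cn^2\mathfrak m$. Multiply the identity
\[
\Gamma'(f)(f'f'_*-ff_*)=\big(f\Gamma'(f)-\Gamma(f)\big)(f'_*-f_*)+\big(f'_*\Gamma(f')-f_*\Gamma(f)\big)+f'_*\Theta(f,f')
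\]
by $\phi\,b\1_{\vt\ge1/n}$ and integrate. The first two terms on the right are integrable. Formula \eqref{canc} and the collisional involution turn them into the first two terms of \eqref{Q}.
\end{proof}

\section{Stochastic Kinetic Transport with Rough Coefficients}

Let $(\Omega_0,\P_0)$ be the canonical space of $\beta=\{\beta_k\}$. Let $Z_t=(X_t,V_t)$ be the coordinate process on $\mathcal C=C([0,T];\R^{2d})$, and write $g^\sharp(t)=g(t,Z_t)$.

A measure $\pi$ on $\mathcal C$ is \emph{incompressible} if every $Z_t$ maps it to Lebesgue measure. We write $\pi[H]=\int H\,d\pi$ and define the function $\Pi_tH$ by
\[
\la\Pi_tH,\varphi\ra=\pi[H\varphi(Z_t)].
\]
Thus $\Pi_t$ is conditional expectation given $Z_t$. It contracts $L^p$ norms and obeys Jensen's inequality. We say that $\pi$ is \emph{Markov at $s$} if
\[
\Pi_tH=\Pi_t\big[(\Pi_sH)(Z_s)\big]
\]
for all $t\ge s$ and all integrable $H$ depending only on $Z|_{[0,s]}$.

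\subsection{The generalized flow}

\begin{prop}\label{prop:flow}
Under Hypothesis \ref{hyp:s}, there is a measurable family $\pi=\pi_\beta$ of measures on $\mathcal C$ with the following properties, where $\mathbf M=\P_0(d\beta)\pi_\beta(dZ)$.
\begin{enumerate}
\item Almost surely, $\pi$ is incompressible and gives finite mass to the paths that meet any given ball.
\item Under $\mathbf M$ conditioned on $Z_0\in B_r$, for any $r$, the process $\beta$ is Brownian in the filtration of $(\beta,Z)$, and
\[
dX=V\,dt,\qquad dV=c(Z)\,dt+\sigma_k(Z)\,d\beta_k .
\]
In particular, the distribution of $Z|_{[0,t]}$ under $\pi$ depends only on $\beta|_{[0,t]}$.
\item Under Hypothesis \ref{hyp:a}, almost surely, $\pi$ is Markov at almost every $s$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of parts 1 and 2]
Let $\eta_n$ be mollifiers on $\R^{2d}$. Put $\sigma^n_k=\eta_n*\sigma_k$ for $k\le n$, and $\sigma^n_k=0$ otherwise. Choose $\ep_n\to0$ so slowly that
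\begin{equation}\label{slow}
\ep_n^{-1/2}\big((\eta_n*a)^{1/2}-a^{1/2}\big)\to0\quad\text{in }L^2_{\rm loc},
\end{equation}
and set $a_n=\eta_n*a+\ep_nI$. By Jensen's inequality, $2a_n-\sum_k\sigma_k^n\otimes\sigma_k^n\ge2\ep_nI$. The square root $\rho_n$ of this matrix is therefore smooth, with bounded derivatives. With $W$ an independent Brownian motion, solve
\[
dX=V\,dt,\qquad dV=(\eta_n*c)(Z)\,dt+\sigma^n_k(Z)\,d\beta_k+\rho_n(Z)\,dW .
\]
Let $\mathbf M^n$ be the distribution of $(\beta,Z)$ when $Z_0$ is distributed by Lebesgue measure.

Let $\kappa=(\kappa_k(t))$ be a deterministic step function with finitely many non-zero components, and put $\mathcal E_s^\kappa=\exp(\int_s^T\kappa_k\,d\beta_k-\frac12\int_s^T|\kappa|^2)$. For $\varphi\in C_c^\infty$ and $s\le t$, set
\[
p_n(s,z)=\E[\mathcal E^\kappa_s\varphi(Z_t)\,|\,Z_s=z].
\]
By Girsanov's theorem, $p_n$ is a Schwartz function of $z$, is bounded by $\|\varphi\|_\infty$, and solves
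\begin{equation}\label{back}
-\partial_sp_n=v\cdot\nabla_xp_n+\Div_v\big(a_n\nabla_vp_n+\kappa_k\sigma^n_kp_n\big),\qquad p_n(t)=\varphi .
\end{equation}
Integrating in $z$ gives
\begin{equation}\label{inv}
\int\mathcal E_0^\kappa\,\varphi(Z_t)\,d\mathbf M^n=\int\varphi\,dz .
\end{equation}

The coefficients of $dV$ are bounded uniformly in $n$. So the measures $e^{-|Z_0|}\mathbf M^n$ are tight, and a path from $z$ meets $B_R$ with probability at most $C_Re^{-|z|^2/C}$. Let $e^{-|Z_0|}\mathbf M$ be a subsequential limit, and define $\pi$ by disintegration. The tail bound gives the finite mass assertion, and allows us to pass to the limit in \eqref{inv}. By uniqueness of Laplace transforms, $\pi[\varphi(Z_t)]=\int\varphi$ almost surely. Take countably many $\varphi$ and $t$; dominated convergence then gives incompressibility at all times.

All one-time marginals are Lebesgue measure, and the coefficients converge boundedly a.e. Approximating them by continuous functions, we may pass to the limit in the martingale problem. Thus $\beta$ is Brownian, and $Y=V-V_0-\int c(Z)\,dt$ is a martingale with quadratic variation $2\int a(Z)\,dt$. Its cross variation with $\beta_k$ is $\int\sigma_k(Z)\,dt$. It follows that $Y-\int\sigma_k(Z)\,d\beta_k$ has zero quadratic variation.
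\end{proof}

Part 3 rests on the next lemma, which is the only place where Hypothesis \ref{hyp:a} is used directly.

\begin{lem}\label{lem:strong}
Under Hypothesis \ref{hyp:a}, a subsequence of $p_n(s)$ converges strongly in $L^2(\R^{2d})$.
\end{lem}

\begin{proof}
With $G_n=(\eta_n*a)^{1/2}\nabla_vp_n$, equation \eqref{back} gives
\begin{equation}\label{energy}
\|p_n(s)\|_2^2+2\int_s^t\big(\|G_n\|_2^2+\ep_n\|\nabla_vp_n\|_2^2\big)\,dr=\|\varphi\|_2^2 .
\end{equation}
Along a subsequence, $p_n\wto p$ in $L^2$ at every time, and $G_n\wto G$ in $L^2$. By \eqref{slow}, $a^{1/2}\nabla_vp_n\wto G$ in $L^1_{\rm loc}$. In particular, $G$ lies in the range of $a^{1/2}$ a.e. Write $\kappa_k\sigma_k=a^{1/2}\zeta$ with $\zeta$ bounded. Then
\begin{equation}\label{limp}
-\partial_sp=v\cdot\nabla_xp+\Div_vJ,\qquad J=a^{1/2}(G+\zeta p).
\end{equation}

Let $p^\delta$ be a mollification of $p$ in $z$. We claim that
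\begin{equation}\label{HW}
a^{1/2}\nabla_vp^\delta\to G\quad\text{in }L^2_{\rm loc}.
\end{equation}
Locally, Hypothesis \ref{hyp:a} gives $\varsigma^T=M_1a^{1/2}$ and $a^{1/2}=M_2\varsigma^T$, where $M_1,M_2$ are bounded measurable fields of operators. Passing to the limit in
\[
\varsigma_j\cdot\nabla_vp_n=\Div_v(\varsigma_jp_n)-p_n\Div_v\varsigma_j
\]
shows that $\varsigma^T\nabla_vp=M_1G$ in distributions. Since $p\in L^\infty$ and $\varsigma\in W^{1,2}$, the commutator of $\varsigma^T\nabla_v$ with mollification, applied to $p$, tends to zero in $L^2_{\rm loc}$ \cite[Lemma II.1]{DL2}. Hence $a^{1/2}\nabla_vp^\delta\to M_2M_1G=G$.

Let $\chi$ be a cut-off function. Test \eqref{limp} with $(\chi p^\delta)^\delta$, using an even mollifier. By Friedrichs' lemma, the commutator with $v\cdot\nabla_x$ vanishes in the limit, and
\[
\nabla_v(\chi p^\delta)^\delta=\chi\nabla_v(p^\delta)^\delta+p\nabla_v\chi+o(1)\quad\text{in }L^2 .
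\]
By \eqref{HW}, the flux term tends to $-\int\chi(|G|^2+p\,\zeta\cdot G)-\int pJ\cdot\nabla_v\chi$. Moreover,
\[
\int\chi\,p\,\zeta\cdot G=\lim_{\delta\to0}\int\chi\,p^\delta\kappa_k\sigma_k\cdot\nabla_vp^\delta=-\frac12\int p^2\kappa_k\sigma_k\cdot\nabla_v\chi .
\]
Replacing $\chi$ by $\chi(z/R)$ and letting $R\to\infty$, we obtain
\[
\|p(s)\|_2^2+2\int_s^t\|G\|_2^2\,dr=\|\varphi\|_2^2 .
\]
Comparison with \eqref{energy} gives $\limsup\|p_n(s)\|_2\le\|p(s)\|_2$.
\end{proof}

\begin{proof}[Proof of part 3]
Let $H$ be a bounded continuous function of $(\beta,Z)|_{[0,s]}$ which vanishes for large $|Z_0|$. By the Markov property of $\mathbf M^n$ and Lemma \ref{lem:strong},
\[
\int H\,\mathcal E_s^\kappa\,\varphi(Z_t)\,d\mathbf M=\lim_n\int H\,p_n(s,Z_s)\,d\mathbf M^n=\int H\,p(s,Z_s)\,d\mathbf M .
\]
The equality of the outer terms extends to all $H\in L^2(\mathbf M)$ depending only on $(\beta,Z)|_{[0,s]}$. Take $H=H_1(H_0-(\Pi_sH_0)(Z_s))$, where $H_1$ is a bounded function of $\beta|_{[0,s]}$ and $H_0$ is a function of $Z|_{[0,s]}$. Then the right side vanishes. The products $H_1\mathcal E^\kappa_s$ are total in $L^2(\P_0)$, so
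\[
\pi\big[(H_0-(\Pi_sH_0)(Z_s))\,\varphi(Z_t)\big]=0\quad\text{almost surely}.
\]
Using countably many $H_0$, $\varphi$ and $t$, and continuity in $t$, we see that $\pi$ is almost surely Markov at $s$. Fubini's theorem completes the proof.
\end{proof}

\subsection{Renormalization}

We now work on an arbitrary stochastic basis $(\Omega,(\mathcal F_t),\P,\beta)$, with $\pi=\pi_\beta$.

\begin{lem}\label{lem:ito}
Let $F(r,\omega,Z)$ be absolutely continuous in $r\in[s,t]$ and adapted to the joint filtration of $(\mathcal F_r)$ and $Z$. Let $\Gamma\in C^1$ be bounded, and let $\phi$ be smooth with compact support. If $\Gamma'(F)\dot F\phi^\sharp\in L^1(dr\,d\pi)$ almost surely, then
\[
\pi[\Gamma(F)\phi^\sharp]\Big|_s^t=\int_s^t\pi\big[\Gamma(F)(\partial_r\phi+\A\phi)^\sharp+\Gamma'(F)\dot F\phi^\sharp\big]dr+\int_s^t\pi\big[\Gamma(F)(\sigma_k\cdot\nabla_v\phi)^\sharp\big]d\beta_k .
\]
\end{lem}

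\begin{proof}
Restrict $\P(d\omega)\pi(dZ)$ to $Z_0\in B_R$. By part 2 of Proposition \ref{prop:flow}, integration against $\pi$ maps jointly adapted processes to $(\mathcal F_r)$-adapted ones. Hence $\beta$ is Brownian in the joint filtration. Also, integration against $\pi$ commutes with It\^o integrals, as one checks on step processes and extends by isometry. Apply It\^o's formula to $\Gamma(F)\phi^\sharp$, integrate against $\pi$, and let $R\to\infty$ by dominated convergence.
\end{proof}

Let $f,Q,L\ge0$ be progressively measurable, with $f(0)=f_0$, with $f$ finite a.e., and with $\E\int_0^T\!\int_{B_R}L<\infty$ for all $R$. Then $L^\sharp\in L^1(0,T)$ along almost every path. Put
\begin{equation}\label{F}
F_{s,t}=f(s,Z_s)\,e^{-\int_s^tL^\sharp}+\int_s^tQ^\sharp(r)\,e^{-\int_r^tL^\sharp}\,dr .
\end{equation}
We call $f$ a \emph{mild supersolution} if, almost surely, $f(t)\ge\Pi_tF_{s,t}$ for almost every pair $s<t$, and also for $s=0$ and almost every $t$.

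\begin{prop}\label{prop:ren}
If $f$ is a mild supersolution, $\Gamma\in\mathcal R_+$ and $\phi\ge0$, then almost surely
\[
\mathcal T_{\Gamma(f)}(\phi)\ge\int\phi\,\Gamma'(f)(Q-fL).
\]
\end{prop}

\begin{proof}
By monotone convergence, we may assume that $Q$ is bounded. For $h>0$ and $\alpha\in(0,1)$, let $t_0=0$ and $t_i=(i-\alpha)h$ for $i\ge1$. For almost every $(h,\alpha)$, the supersolution inequality holds almost surely for all pairs $(t_{i-1},t_i)$.

Set $F^h(t)=F_{t_i,t}$ on $[t_i,t_{i+1})$. At the time $t_i$, the quantity $\pi[\Gamma(F^h)\phi^\sharp]$ jumps by
\[
\big\la\Gamma(f(t_i))-\Pi_{t_i}\Gamma(F_{t_{i-1},t_i}),\,\phi(t_i)\big\ra .
\]
This is non-negative, by the monotonicity of $\Gamma$ and Jensen's inequality. Summing Lemma \ref{lem:ito} over the intervals, and writing $u^h(t)=\Pi_t\Gamma(F^h(t))$, we get
\begin{equation}\label{uh}
\mathcal T_{u^h}(\phi)\ge\int_0^T\pi\big[\Gamma'(F^h)(Q^\sharp-F^hL^\sharp)\phi^\sharp\big]\,dt .
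\end{equation}

Along almost every path, $f^\sharp$ is measurable and finite a.e., and $Q^\sharp,L^\sharp$ are integrable. Translations are continuous in measure, so $F^h\to f^\sharp$ in measure in $(\alpha,t)$ as $h\to0$. We may therefore choose admissible $h_j\to0$ and $\alpha$ such that $F^{h_j}\to f^\sharp$ in measure on the set $\{(t,\omega,Z):(t,Z_t)\in\operatorname{supp}\phi\}$, which has finite measure. The functions $\Gamma$, $\Gamma'$ and $s\Gamma'(s)$ are bounded. Dominated convergence and the It\^o isometry now give the limit in \eqref{uh}.
\end{proof}

For regular noise, no information is lost by conditioning on $Z_t$.

\begin{lem}\label{lem:det}
Assume \eqref{H1}, \eqref{H3} and \eqref{H4}. Almost surely, for every $t$, the path $Z|_{[0,t]}$ is $\pi$-a.e.\ a function of $Z_t$.
\end{lem}

\begin{proof}
Fix a rational $s$ and $h\in C_c(\R^{2d})$. By Lemma \ref{lem:ito}, $u(t)=\Pi_t[h(Z_s)]$ is a weak solution of the collisionless equation on $[s,T]$, bounded in $L^1\cap L^\infty$. Under our assumptions, such a solution is renormalized and has paths in $C([s,T];L^2)$, by \cite[Proposition 3.4 and Lemma 3.5]{PS}. In particular $u^2$ solves the same equation, and so $\|u(t)\|_2=\|h\|_2$ for all $t\ge s$. This is equality in Jensen's inequality, whence $h(Z_s)=u(t,Z_t)$ $\pi$-a.e. Now use countably many $h$ and $s$.
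\end{proof}

\section{Stochastic Velocity Averaging}

In the next lemma, each $u_n$ may have its own stochastic basis and its own noise, provided that $a$ and $c$ are bounded uniformly in $n$.

\begin{lem}\label{lem:avg}
Let $u_n$ be uniformly bounded and progressively measurable. Suppose that $\mathcal T_{u_n}(\phi)\ge I_n(\phi)$ for all $0\le\phi\in C_c^\infty((0,T)\times\R^{2d})$, where $I_n$ is linear. Suppose also that, for each $R$, there are measures $M_n$ of uniformly bounded mass such that
\begin{equation}\label{In}
\E|I_n(\phi)|\le\int\|\phi(t,x,\cdot)\|_{C^2_v}\,dM_n(t,x)
\end{equation}
whenever $\phi$ is supported in $|v|\le R$. Then, for every $\varphi\in C_c^\infty(\R^d)$, the laws of $\la u_n\varphi\ra$ are tight on $L^1_{\rm loc}((0,T)\times\R^d)$.
\end{lem}

\begin{proof}
The functional $\mu_n=\mathcal T_{u_n}-I_n$ is positive. Hence $\E\mu_n$ is a measure, locally bounded uniformly in $n$, and $\E|\mu_n(\phi)|\le\int|\phi|\,d\E\mu_n$. On compact sets, \eqref{In} therefore holds for $\mathcal T_{u_n}$ itself, after enlarging $M_n$.

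We drop the index $n$, put $\rho=\la u\varphi\ra$, and fix a compact set $K\subset(0,T)\times\R^d$. For small $\tau$, define
\[
\rho^\tau(t,y)=\frac1\tau\int_0^\tau\!\!\int\varphi(v)\,u(t-r,y-rv,v)\,dv\,dr .
\]
Let $\zeta\in C_c^\infty(\R^d)$ and $\zeta_\lambda=\lambda^d\zeta(\lambda\,\cdot)$, with $\lambda\ge1$. For $(t,y)\in K$, we use the test function
\[
\phi(s,x,v)=\chi(t-s)\,\varphi(v)\,\zeta_\lambda\big(y-x-(t-s)v\big),\qquad\chi(r)=(1-r/\tau)\1_{(0,\tau)}(r).
\]
Here $\chi$ is first mollified, and the mollification is removed after integrating over $K$.

The free transport part of $\mathcal T_u(\phi)$ equals $\zeta_\lambda*(\rho-\rho^\tau)(t,y)$. The It\^o correction is $O(\tau(1+\lambda\tau)^2)$. The stochastic integral is $O(\tau^{1/2}(1+\lambda\tau))$ in $L^2(\Omega)$. Finally, for each $(s,x)$,
\[
\iint\|\phi(s,x,\cdot)\|_{C_v^2}\,dy\,dt\le C\tau(1+\lambda\tau)^{d+2}.
\]
Together these give
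\begin{equation}\label{av1}
\E\|\zeta_\lambda*(\rho-\rho^\tau)\|_{L^1(K)}\le C\tau^{1/2}(1+\lambda\tau)^{d+2}.
\end{equation}

We estimate $\rho^\tau$ as in Bouchut/Desvillettes \cite{BD}. Let $k=\varphi u$, cut off outside a large ball in $x$. Then $\widehat{\rho^\tau}(t,\xi)=\tau^{-1}\int_0^\tau\hat k(t-r,\xi,r\xi)\,dr$. The Cauchy--Schwarz inequality and Plancherel's theorem in the direction of $\xi$ give
\[
\int|\widehat{\rho^\tau}(t,\xi)|^2dt\le\frac C{\tau|\xi|}\iint|\mathcal F_xk(t,\xi,v)|^2\,dv\,dt .
\]
Let $\eta$ be a mollifier and take $\zeta_\lambda=\eta_{2\lambda}-\eta_\lambda$. Since $|\hat\zeta_\lambda(\xi)|^2\le C|\xi|/\lambda$, we obtain
\[
\|\zeta_\lambda*\rho^\tau\|_{L^2(K)}\le C(\lambda\tau)^{-1/2}.
\]
Choose $\lambda\tau=\lambda^{1/(2d+6)}$, combine this with \eqref{av1}, and sum over dyadic $\lambda$. The result is
\[
\E\|\rho-\eta_\lambda*\rho\|_{L^1(K)}\le C\lambda^{-1/(4d+12)}.
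\]

Now fix $\lambda$, and apply \eqref{av1} with $\zeta=\eta$ and $\tau$ small. The functions $\eta_\lambda*\rho^\tau$ are bounded and Lipschitz in $(t,y)$, with deterministic constants. Thus, uniformly in $n$, $\rho$ is arbitrarily close in mean to a compact subset of $L^1(K)$. This implies tightness.
\end{proof}

\section{Approximating Scheme}

In this section we assume (C) and Hypotheses \ref{hyp:s} and \ref{hyp:a}. Following \cite{DL1}, set $b_n=\min\{b,n\}\1_{|v-v_*|\le n}$, $\alpha_n=(1+\la f\ra/n)^{-1}$, and
\[
Q_n(f)=\alpha_n\iint b_nf'f'_*\,d\theta\,dv_*,\qquad L_n(f)=\alpha_n\,\bar b_n*_vf .
\]

\begin{prop}\label{prop:app}
There are adapted processes $f_n\ge0$ on $\Omega_0$, starting from $f_0$, with the following properties.
\begin{enumerate}
\item Define $F^n_{s,t}$ by \eqref{F} from $f_n$, $Q_n(f_n)$ and $L_n(f_n)$. Then $f_n(t)=\Pi_tF^n_{s,t}$ for all $t\ge s$, both for $s=0$ and for almost every $s$.
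\item The relations \eqref{mass} and \eqref{mom}--\eqref{ent} hold, with $\alpha_nb_n$ in place of $b$.
\item The variables $N_n=\sup_t\la f_n(t),\psi\ra$ satisfy $\E N_n^p\le C_p$ for all $p<\infty$. The constant depends only on $p$, $d$, $T$, $f_0$, $\|a\|_\infty$ and $\|c\|_\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Construction.} For fixed $\beta$, consider the following equation in $L^1(\pi)$:
\[
\dot F=Q_n(f)^\sharp-L_n(f)^\sharp F,\qquad f(t)=\Pi_tF(t),\qquad F(0)=f_0(Z_0).
\]
On non-negative functions, $Q_n$ is Lipschitz in $L^1$. Also $L_n\le C_n$ and
\[
|L_n(f)-L_n(g)|\le C_n\frac{\la|f-g|\ra}{1+\la g\ra}.
\]
So the right side is Lipschitz on the positive cone of $L^1(\pi)$, and it becomes non-negative when $C_nF$ is added. Picard iteration gives a global, non-negative, adapted solution. Mass is conserved, and we put $f_n=f$.

Let $\pi$ be Markov at $s$, and set $D(t)=F(t)-F^n_{s,t}$. Then $\Pi_sD(s)=0$ and $\dot D=-L_n^\sharp D$. The Markov property, at $s$ and at almost every $r$, gives
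\[
\Pi_tD(t)=-\int_s^t\Pi_t\big[(L_n(r)\,\Pi_rD(r))(Z_r)\big]\,dr .
\]
By Gr\"onwall's lemma, $\Pi_tD(t)=0$. Since $F(t)=F^n_{0,t}$, part 1 follows.

\emph{Moment bound.} Apply Lemma \ref{lem:ito} with $\Gamma_m$, and let $m\to\infty$. For $\varphi\in C_c^\infty$ this gives
\begin{equation}\label{weak}
d\la f,\varphi\ra=\big(\la f,\A\varphi\ra+\la Q_n-fL_n,\varphi\ra\big)dt+\la f,\sigma_k\cdot\nabla_v\varphi\ra\,d\beta_k .
\end{equation}
The function $\psi_m=\Gamma_m(\psi)$ is bounded and satisfies $|\nabla^j\psi_m|\le C\psi_m\psi^{-j/2}$ for $j\le2$. After a cut-off, it is admissible in \eqref{weak}. Conservation of energy in collisions and concavity give $\psi_m(x,v')\le\psi_m(x,v)+\psi_m(x,v_*)$. Hence $\la Q_n,\psi_m\ra\le C_n\la f,\psi_m\ra$. The Burkholder--Davis--Gundy and Gr\"onwall inequalities, followed by $m\to\infty$, show that $\E N_n^p<\infty$.

Consequently, \eqref{weak} extends to all smooth $\varphi$ with bounded second derivatives. For $\varphi=\psi$ the collision term vanishes, and the same two inequalities give part 3. Taking $\varphi=\varphi(x)$, $v$ and $|v|^2/2$ gives \eqref{mass}, \eqref{mom} and \eqref{en}.

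\emph{Entropy bound.} Let $\ell(s)=\log(1+\min\{s,M\})$ and $H(s)=\int_0^s\ell$. Then
\[
r\ell(s)\le r\ell(r)+s,\qquad\ell(rs)\le\ell(r)+\ell(s),\qquad s\ell(s)\le2H(s).
\]
Use these with $r=f'f'_*$, together with Jensen's inequality, to find
\[
\frac d{dt}\pi[H(F)]\le\int\ell(f)Q_n\,dz\le C_n\int(H(f)+f)\,dz\le C_n\big(\pi[H(F)]+\|f_0\|_1\big).
\]
Letting $M\to\infty$, we see that $F\log(1+F)$ and $Q_n\log(1+f)$ are integrable, uniformly in time.

Now let $h_\ep(s)=(\ep+s)\log(\ep+s)-\ep\log\ep$, which decreases to $s\log s$ as $\ep\downarrow0$. The function $h_\ep'$ is concave, while $h_\ep$ and $sh_\ep'(s)$ are convex. Jensen's inequality and symmetrization give
\[
\int\big(h_\ep(f(t))-h_\ep(f_0)\big)dz\le\int_0^t\!\!\int h_\ep'(f)(Q_n-fL_n)=-\frac14\int_0^t\!\!\int\alpha_nb_n\,\mathfrak d_\ep,
\]
where
\[
\mathfrak d_\ep=(f'f'_*-ff_*)\log\frac{(\ep+f')(\ep+f'_*)}{(\ep+f)(\ep+f_*)}\ge-\ep(f+f_*+f'+f'_*).
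\]
The last bound follows from $\log r\ge1-1/r$, treating the two signs of $f'f'_*-ff_*$ separately. Since $\bar b_n\in L^1$, Fatou's lemma yields \eqref{ent}.
\end{proof}

\section{Compactness}

Fix a sequence $\varphi_j\in C_c^\infty(\R^d)$ which is dense in $C_0(\R^d)$. To an approximation $f_n$ we associate
\[
\xi_n=\big(f_n,\,N_n,\,(\la f_n\varphi_j\ra)_j\big)\in\mathcal X:=\mathcal M\times\R\times L^1_{\rm loc}((0,T)\times\R^d)^{\mathbb N}.
\]
Here $\mathcal M$ is the set of non-negative measures on $[0,T]\times\R^{2d}$ of mass at most $T\|f_0\|_1$, with the vague topology. It is compact and metrizable, so $\mathcal X$ is Polish.

\begin{lem}\label{lem:tight}
Suppose that $f_n$ are adapted, satisfy parts 2 and 3 of Proposition \ref{prop:app}, and that Lemma \ref{lem:avg} applies to $\Gamma_m(f_n)$ for each $m$. Then the laws of $(\beta,\xi_n)$ are tight. Under any limit law, $\beta$ is Brownian for the usual augmentation of the filtration generated by $\beta|_{[0,t]}$ and $f|_{[0,t)\times\R^{2d}}$.
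\end{lem}

\begin{proof}
The averages of $\Gamma_m(f_n)$ are tight. By \eqref{LlogL}, they approximate those of $f_n$ in mean, uniformly in $n$. This gives tightness. The independence of the future increments of $\beta$ from continuous functionals of the past is preserved under convergence in law.
\end{proof}

The next lemma is deterministic. The argument for the dissipation is that of \cite{DL3}.

\begin{lem}\label{lem:path}
Let $b_n\uparrow b$. Let $f_n\ge0$ satisfy \eqref{mass} and \eqref{ent}, with the kernel $(1+\la f_n\ra/n)^{-1}b_n$. Suppose that $\xi_n\to(f,N,\dots)$ in $\mathcal X$. Then, along a subsequence:
\begin{enumerate}
\item $f_n\wto f$ in $L^1$, and $\la f_n\varphi\ra\to\la f\varphi\ra$ in $L^1_{t,x}$ for every $\varphi\in L^\infty(\R^d)$.
\item There are sets $U_j$, increasing to $[0,T]\times\R^d$ up to a null set, such that $f_nf_{n*}\wto ff_*$ and $f_n'f_{n*}'\wto f'f'_*$ in $L^1(U_j\times\R^{2d}\times\mathbb S^{d-1})$.
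\item The limit satisfies \eqref{mass}, \eqref{ent} and $\la f(t),\psi\ra\le N$, for almost every $t$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{LlogL}, the sequence is weakly compact in $L^1$. Part 1 follows by approximating $\varphi$ boundedly a.e.

Pass to a subsequence along which $\la f_n\ra$ converges a.e., and set $U_j=\{\sup_n\la f_n\ra\le j\}$. Over $U_j$, the products $f_nf_{n*}$ have bounded second moments and are bounded in $L\log L$. They are therefore weakly compact. Part 1 identifies their limit against products of functions of $(t,x)$, $v$ and $v_*$. The collisional involution gives the second convergence in part 2.

The moment bound passes to the limit, and it allows us to pass to the limit in \eqref{mass}. Finally, integrate the entropy inequality against a non-negative function of time. The entropy is weakly lower semicontinuous under the moment bound. In the dissipation, restrict to $U_j$ and replace $b_n$ by $b_M$, with $M$ fixed. The function $(r,s)\mapsto(r-s)\log(r/s)$ is convex and lower semicontinuous, so part 2 applies. Then let $M,j\to\infty$.
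\end{proof}

\section{Analysis of the Renormalized Collision Operator}

\subsection{Cut-off kernels}

\begin{prop}\label{prop:cut}
Fix $\beta$ outside a null set. Suppose that a subsequence of the functions $f_n$ of Proposition \ref{prop:app} converges to $f$ as in Lemma \ref{lem:path}. Define $F_{s,t}$ by \eqref{F}, using the gain term $Q$ of $f$ and $L=\bar b*_vf$.
\begin{enumerate}
\item We have $f(t)\ge\Pi_tF_{s,t}$ for almost every $s<t$, and for $s=0$ and almost every $t$.
\item Under \eqref{H1}, \eqref{H3} and \eqref{H4}, we have $f^\sharp(t)=F_{0,t}$ for almost every $(t,Z)$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $Q_n=Q_n(f_n)$ and $L_n=L_n(f_n)$. By Lemma \ref{lem:path}, $\bar b_M*f_n\to\bar b_M*f$ in $L^1([0,T]\times B_R)$ for each $M$. Since $\alpha_n\to1$ a.e., \eqref{sub} gives $L_n\to L$ in the same space.

For $n\ge M$, let $Q_n^M\le Q_n$ be obtained by replacing $b_n$ with $b_M$. By Lemma \ref{lem:path}, $\1_{U_j}Q_n^M\wto\1_{U_j}Q^M$ in $L^1$. Here $Q^M$ is the gain term of $f$ with kernel $b_M$, so $Q^M\uparrow Q$.

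Let $E_R=\{\sup_t|Z_t|\le R\}$. The map $g\mapsto g^\sharp$ is bounded from $L^1([0,T]\times B_R)$ to $L^1([0,T]\times E_R)$. It therefore preserves weak and strong convergence. In particular, $\exp(-\int_s^tL_n^\sharp)$ converges in measure on $E_R$, uniformly in $s\le t$.

Integrate the identity $f_n(t)=\Pi_tF^n_{s,t}$ against a bounded, non-negative function of $(s,t,z)$. Decrease the right side by restricting $\pi$ to $E_R$ and replacing $Q_n$ by $\1_{U_j}Q_n^M$. Each remaining term is the product of a weakly convergent sequence and a bounded sequence converging in measure. We may thus let $n\to\infty$, and afterwards $M,j,R\to\infty$. The case $s=0$ is the same. This proves part 1.

For part 2, Lemma \ref{lem:det} shows that $f_n^\sharp(t)=F^n_{0,t}$, and that part 1 reads $f^\sharp(t)\ge F_{0,t}$. By the chain rule,
\begin{equation}\label{chain}
\Gamma_m(f_n)^\sharp(t)+\int_0^t\big(f_n\Gamma_m'(f_n)L_n\big)^\sharp=\Gamma_m(f_0(Z_0))+\int_0^t\big(\Gamma_m'(f_n)Q_n\big)^\sharp .
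\end{equation}
Let $\mathcal D_n^0=\alpha_n\iint b_n\mathfrak d(f_n)\,d\theta\,dv_*$, which is bounded in $L^1$. By \eqref{ark},
\begin{align*}
\Gamma_m'(f_n)Q_n&\le KmL_n+\mathcal D_n^0/\log K,\\
\Gamma_m'(f_n)Q_n&\le Q_n^M+Km\,(\bar b-\bar b_M)*f_n+\mathcal D^0_n/\log K .
\end{align*}
Since $K$ is arbitrary, the first bound makes $\Gamma_m'(f_n)Q_n$ weakly compact in $L^1([0,T]\times B_R)$. The second shows that every weak limit is at most $Q$: by \eqref{sub}, its last two terms are uniformly small in this space if we take first $K$ and then $M$ large.

By \eqref{LlogL}, the weak limits of $\Gamma_m(f_n)$ and of $f_n\Gamma_m'(f_n)$ increase to $f$ as $m\to\infty$. Letting $n\to\infty$ and then $m\to\infty$ in \eqref{chain}, we find
\[
f^\sharp(t)+\int_0^tf^\sharp L^\sharp\le f_0(Z_0)+\int_0^tQ^\sharp=F_{0,t}+\int_0^tF_{0,r}L^\sharp(r)\,dr .
\]
The right side is finite, and $f^\sharp(r)\ge F_{0,r}$ a.e. Hence equality holds.
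\end{proof}

\subsection{Singular kernels}

Assume (NC), and let $b_n=b\1_{\vt\ge1/n}$. Let $\sigma^{(n)}$ consist of $\sigma$ together with the constant fields $n^{-1}\mathrm e_1,\dots,n^{-1}\mathrm e_d$, driven by additional Brownian motions. Its covariance $a+I/(2n^2)$ is elliptic, so Hypothesis \ref{hyp:a} holds. Its It\^o drift is still $c$.

\begin{prop}\label{prop:nc}
Let $f_n$ be solutions in the sense of Definition \ref{def}, with kernel $b_n$ and noise $\sigma^{(n)}$. Assume that the bounds in that definition are uniform in $n$. Then Lemma \ref{lem:avg} applies to $\Gamma_m(f_n)$ for each $m$, and the laws of $u_n=\Gamma_1(f_n)$ are tight on $L^1_{\rm loc}((0,T)\times\R^{2d})$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:AV}, we may use the form \eqref{Q}. Its last term is non-negative. Its first two terms satisfy \eqref{In} with $dM_n=C\,\E\la f_n\psi\ra\,dx\,dt$. This proves the first assertion.

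For $\Gamma_1$ one has $\Theta(s,r)=(1+r)(\Gamma_1(s)-\Gamma_1(r))^2$. Taking expectations in \eqref{ren} and using the involution, we obtain for each test function $\phi\ge0$
\begin{equation}\label{diss}
\sup_n\E\int b_n\,\phi'\,f_{n*}\,(u_n'-u_n)^2<\infty .
\end{equation}

Fix a compact set $K\subset(0,T)\times\R^d$, a radius $R>1$, and $\delta>0$. Call a point $(\omega,t,x)$ \emph{good} if
\[
\int_{|v|\le R}f_n\,dv\ge\delta,\qquad\big\la f_n(1+|v|^2+|\log f_n|)\big\ra\le1/\delta .
\]
There is $r=r(\delta)>0$ such that, at good points, every velocity ball of radius $2r$ carries mass at most $\delta/2$. Take a finite smooth partition of unity on $\{|v|\le R\}$ subordinate to balls of radius $r$. Let $\chi$ be one of its members, and let $v_0$ be the center of the corresponding ball. We apply Lemma \ref{lem:coer} with
\[
b_1=b_0\1_{\vt\ge1/n},\qquad g=f_n\1_{\{|v|\le R,\ |v-v_0|\ge2r\}},\qquad w=\chi u_n .
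\]

We have $(w'-w)^2\le2\chi(v')^2(u_n'-u_n)^2+2(\chi(v')-\chi(v))^2$. Note that
\[
|v'-v_*|\le|v-v_*|\le\sqrt2\,|v'-v_*| .
\]
Thus $r\le|v-v_*|\le C$ wherever $\chi(v')g_*\ne0$, and there $b_1\le Cb_n$. On the support of $g_*$, the second term is $O(\vt^2)$ and has bounded support in $v$. Also $\int b_0\vt^2d\theta<\infty$, by (NC). At good points it follows that
\[
\Big(\int_{\vt\ge1/\min\{n,\lambda\}}b_0\,d\theta\Big)\int_{|\xi|\ge\lambda}|\hat w|^2d\xi\le C_\delta\Big(1+\iiint b_n\,\chi(v')^2f_{n*}(u_n'-u_n)^2\Big).
\]
The first factor tends to infinity as $n,\lambda\to\infty$. By \eqref{diss}, the right side is bounded in $L^1(\Omega\times K)$.

Let $\eta_\ep$ be a mollifier in $v$ of radius $\ep<1$. Points that are not good contribute at most $C\delta$ to the norm below. Indeed, $u_n\le\min\{1,f_n\}$, and Chebyshev's inequality applies to the second condition. Since $\delta$ is arbitrary, we conclude that
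\[
\lim_{\ep\to0}\limsup_{n\to\infty}\E\|u_n-\eta_\ep*_vu_n\|_{L^1(K\times\{|v|\le R-1\})}=0 .
\]
For fixed $\ep$, the kernel $\eta_\ep(v-\bar v)$ is locally a uniform limit of finite sums of products of test functions. Hence $\eta_\ep*_vu_n$ is tight by Lemma \ref{lem:avg}, and so is $u_n$.
\end{proof}

\section{Proof of Main Result}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: the renormalized inequality in {\rm(b)}.} Let $f_n$ be given by Proposition \ref{prop:app}. By Proposition \ref{prop:ren},
\[
\mathcal T_{\Gamma_m(f_n)}(\phi)\ge-m\int\phi\,\bar b*f_n\qquad\text{for }\phi\ge0 .
\]
So Lemmas \ref{lem:avg} and \ref{lem:tight} apply. Let $\P$ be a limit law of $(\beta,\xi_n(\beta))$ on $\Omega_0\times\mathcal X$, with the filtration of Lemma \ref{lem:tight}.

The first marginal does not depend on $n$. Expectations therefore converge for bounded functions that are measurable in $\beta$ and continuous in $\xi$; this is stable convergence \cite{JM}. Apply this to
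\[
H_j(\beta,\xi)=\min\big\{1,\ \operatorname{dist}\big(\xi,\{\xi_n(\beta):n\ge j\}\big)\big\}.
\]
We obtain $\E H_j=0$ for all $j$. Hence, $\P$-almost surely, $\xi=(f,N,\dots)$ is the limit of a subsequence of $\xi_n(\beta)$.

That subsequence may be random, but Lemma \ref{lem:path} and Proposition \ref{prop:cut} are pathwise statements. They show that $f$ is a function and a mild supersolution. Averaging over the immediate past gives a progressively measurable version. Now Proposition \ref{prop:ren} yields \eqref{ren}.

\emph{Step 2: continuity and balance laws.} Fix $0\le\varphi\in C_c^\infty(\R^{2d})$. In \eqref{ren}, discard the gain term, or under (NC) the last term of \eqref{Q}. It follows that, for almost every $t$,
\[
\la\Gamma_m(f(t))-\Gamma_m(f_0),\varphi\ra
\]
is the sum of a continuous process starting from zero and a non-negative, non-decreasing process.

By \eqref{LlogL}, outside a null set of times, $\Gamma_m(f(t))\to f(t)$ uniformly in $L^1$, and the functions $f(t)$ lie in a weakly compact set. Using countably many $\varphi$, we deduce that $f$ has one-sided essential weak limits at every time. They satisfy $f(t-)\le f(t+)$ and $f_0\le f(0+)$. All these functions have mass $\|f_0\|_1$, so both inequalities are equalities. Thus $f$ has an adapted, weakly continuous version starting from $f_0$.

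Lower semicontinuity extends \eqref{ent} to all times. Since $\E N^p\le C_p$, the bounds in Definition \ref{def} follow from \eqref{LlogL}. The functions $\E f_n$ are uniformly integrable, have bounded second moments, and converge vaguely to $\E f$. They therefore converge against every measurable function of at most linear growth. Integrating in time, and truncating $|v|^2$ on the left of \eqref{en}, we obtain \eqref{mom} and \eqref{en} for almost every $t$. Continuity and Fatou's lemma extend them to all $t$. This proves (b).

\emph{Step 3: part {\rm(c)}.} By Proposition \ref{prop:cut}, $f^\sharp(t)=F_{0,t}$ a.e. Fatou's lemma then bounds $\pi[F_{0,t}\log(2+F_{0,t})]$ uniformly on $[0,T]$. In particular, $F_{0,\cdot}$ is absolutely continuous along almost every path.

By Vitali's theorem and part 1 of Proposition \ref{prop:flow}, both $\Pi_tF_{0,t}$ and $\Pi_t\Gamma_1(F_{0,t})$ are vaguely continuous in $t$. By Lemma \ref{lem:det}, they equal $f(t)$ and $\Gamma_1(f(t))$ for every $t$. Both processes are thus weakly continuous in $L^1$. With $\Theta$ associated to $\Gamma_1$, this gives
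\[
\int\Theta(f(t),f(s))\,dz\to0\quad\text{as }s\to t.
\]
By strict concavity, $f(s)\to f(t)$ locally in measure, and hence in $L^1$.

Finally, apply Lemma \ref{lem:ito} to $F_{0,t}=f^\sharp(t)$. This gives the renormalized equation, as an equality at every time, for bounded $\Gamma$ with $(1+s)\Gamma'$ bounded. Boundedness of $\Gamma$ is removed by truncation, since $L$ and $Q/(1+f)$ are locally integrable.

\emph{Step 4: part {\rm(a)}.} Apply (b) to the kernels $b_n$ and noises $\sigma^{(n)}$ of Section 7.2. The resulting solutions $f_n$ satisfy uniform bounds, by part 3 of Proposition \ref{prop:app} and \eqref{LlogL}. By Proposition \ref{prop:nc} and Lemma \ref{lem:tight}, the laws of $(\beta,\xi_n,\Gamma_1(f_n))$ are tight, where $\beta$ includes the additional Brownian motions.

By Skorokhod's theorem, we may assume that a subsequence converges almost surely. Then Lemma \ref{lem:path} applies pathwise. Moreover $f_n\to f$ locally in measure, and hence in $L^1$.

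We pass to the limit in \eqref{ren}. The terms due to the constant fields vanish. The stochastic integrands converge in $L^2(\Omega\times(0,T);\ell^2)$, and the Brownian motions converge uniformly. Hence the stochastic integrals converge in probability \cite[Lemma 2.1]{DGT}.

Consider the first two terms of \eqref{Q}. By \eqref{Kbound} for the kernel $b-b_n$, together with \eqref{sub}, replacing $b_n$ by $b$ produces a vanishing error. Their sum then has the form
\[
\int f_n(t,x,v_*)\,k_n(t,x,v_*),
\]
where $k_n$ converges locally in measure. By \eqref{Kbound}, $|k_n|$ is dominated by a locally bounded function which is $o(|v_*|^2)$. The moment bound therefore gives convergence to the corresponding terms for $f$. The last term of \eqref{Q} is lower semicontinuous by Fatou's lemma. This proves \eqref{ren}, and Step 2 completes the proof.
\end{proof}

\section{Necessity of the Defect Measure}

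Let $f_0\ne0$. After reflecting the first coordinate if necessary, we fix $\nu>0$ such that $f_0$ has positive mass in $\{\nu<v_1<5\nu/4\}$. Constants may depend on $\nu$.

\subsection{Construction of the force}

Let $h\in C_c^\infty(0,1)$ satisfy $\|h\|_2=1$. The parameters $j_0$ and $\lambda>0$ are chosen below. For $j\ge j_0$, set
\[
\ell_j=e^{-\sqrt j},\qquad\lambda_j=2^j\lambda,\qquad A_j=\frac{j^4}{\lambda_j},\qquad h_j(s)=\frac{A_j}{\sqrt{\ell_j}}\,h\Big(\frac{s+1/j}{\ell_j}\Big).
\]
We take $j_0$ so large that the \emph{layers} $[-1/j,-1/j+\ell_j]$ are disjoint, with a gap of at least $1/(2j^2)$ between layers $j$ and $j+1$. Extend $h_j$ with period one, and for $\ep>0$ define
\[
\sigma_1+i\sigma_2=\ep^{-1/2}\sum_{j\ge j_0}h_j(x_1/\ep)\,e^{i\lambda_jx_2/\ep}\,\mathrm e_2 .
\]
For fixed parameters, the $j$-th term has $C^\alpha$ norm $O(j^4\ell_j^{-1/2}2^{-j(1-\alpha)})$ and local $W^{1,p}$ norm $O(j^4\ell_j^{1/p-1/2})$. These are summable for $\alpha<1$ and $p<2$. The force is independent of $v$, so \eqref{H1} and \eqref{H4} hold. Hypothesis \ref{hyp:a} holds with the smooth field $\varsigma=\sum_jh_j(x_1/\ep)\,\mathrm e_2$.

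The \emph{label} $\mathfrak z=(x_i-tv_i,v_i)_{i\ne2}$ is constant along characteristics. Call it \emph{admissible} if
\[
\nu<v_1<5\nu/4,\qquad(x_1-tv_1)/\ep\in(1/4,1/2)+\mathbb Z .
\]
Let $t_1\in(3\ep/4\nu,4\ep/5\nu)$, with $\ep$ so small that $\ep/\nu<\min\{1,T\}$. Fix an admissible label. During $[0,t_1]$, up to an integer shift, $s=x_1/\ep$ moves from $(-3/4,-1/2)$ to $(0,1/2)$. So $q=(x_2,v_2)$ is driven by the layers $j_0,j_0+1,\dots$ in turn, and then moves freely.

Let $\Phi^J_t$ be the flow of $q$ with the layers $j>J$ switched off. It is a smooth, area preserving flow, whose inverse solves the time-reversed equation \cite{Ku}. In either direction of time, $v_2$ is a martingale with quadratic variation at most $A^2=\nu^{-1}\sum_jA_j^2$. We write
\[
P^Ju_0=u_0\circ(\Phi^J_{t_1})^{-1},\qquad\Box_R=[-R,R]^2,
\]
and $\varrho$ denotes any mollifier on $\R^2$ supported in $\Box_1$.

\subsection{Mixing}

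\begin{lem}\label{lem:mix}
Given $R_0$, one can choose $j_0$ and $\lambda$, independently of $\ep$, $t_1$ and the admissible label, such that for all $u_0\in L^2(\R^2)$ and all $\varrho$,
\[
\limsup_{J\to\infty}\E\|\varrho*P^Ju_0\|_2^2\le\tfrac1{10}\|u_0\|_2^2+2\|u_0\|_2\,\|u_0\1_{|v_2|>R_0}\|_2 .
\]
\end{lem}

\begin{proof}
Run two trajectories backward from time $t_1$, using $r=-s$ as time. Denote their separation by $(\ep y,w)$. Rotate the planar Brownian motion by the phase $e^{i\lambda_jx_2/\ep}$ of the first trajectory. In layer $j$ we then have
\[
dy=-v_1^{-1}w\,dr,\qquad dw=v_1^{-1/2}h_j(-r)\operatorname{Re}\big[(e^{i\lambda_jy}-1)\,dW\big],
\]
where $W$ is a planar Brownian motion. The velocity increment of the first trajectory is $v_1^{-1/2}h_j(-r)\operatorname{Re}dW$. So the joint law of the separation and of the deviation from free motion does not depend on the starting point of the first trajectory. Integrating over that point gives
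\[
\E\|\varrho*P^Ju_0\|_2^2=\E\int u_0(q)\,u_0\big(q+(\ep y,w)\big)\,dq .
\]
Here the separation starts with density $\varrho*\varrho(-\,\cdot)$ and is evaluated at $t=0$. The integral is always at most $\|u_0\|_2^2$. When $|w|>2R_0$, it is at most $2\|u_0\|_2\|u_0\1_{|v_2|>R_0}\|_2$. It therefore suffices to arrange that $\limsup_J\P(|w|\le2R_0)\le1/10$.

Let $\bar y_j(r)$ be the affine extrapolation of $y$ from the entrance time $1/j-\ell_j$ of layer $j$. Inside this layer, $\|y-\bar y_j\|_{L^2(\Omega)}\le CA_j\ell_j$. Replacing $y$ by $\bar y_j$ in the stochastic integral, we see that the increment of $w$ across the layer is
\begin{equation}\label{kick}
\Delta_j+O_{L^2(\Omega)}(j^4\ell_jA_j).
\end{equation}
Conditionally on the past at the entrance time, $\Delta_j$ is a centered Gaussian with variance
\[
\Sigma_j^2=v_1^{-1}\int h_j(-r)^2\,|e^{i\lambda_j\bar y_j(r)}-1|^2\,dr .
\]
Let $O_j=\{\Sigma_j\ge j^{-2}A_j\}$. For $r$ in layer $j<J$, \eqref{kick} gives
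\[
\lambda_j\bar y_j(r)=\lambda_j\bar y_{j+1}(r)-\frac{\lambda_j}{v_1}\Big(r-\frac1{j+1}\Big)\Delta_{j+1}+O_{L^2(\Omega)}(j^6\ell_j).
\]
On $O_{j+1}$, the Gaussian term has conditional standard deviation at least $1/(4v_1)$. Its conditional density modulo $2\pi$ is therefore bounded, and
\[
\P\Big(O_{j+1}\cap\big\{|e^{i\lambda_j\bar y_j(r)}-1|^2\le2v_1j^{-4}\big\}\Big)\le Cj^{-2}+Cj^{16}\ell_j^2\le Cj^{-2}.
\]
Outside $O_j$, the inequality in braces holds on at least half of the probability measure $A_j^{-2}h_j(-r)^2dr$. By Fubini's theorem, $\P(O_{j+1}\setminus O_j)\le Cj^{-2}$. For $j=J$, the initial separation has a bounded density with compact support, so the same reasoning gives $\P(O_J^c)\to0$. Summing, we obtain
\[
\limsup_{J\to\infty}\P(O_{j_0}^c)\le C/j_0 .
\]
One more use of \eqref{kick} shows that the final value of $w$ satisfies
\[
\limsup_{J\to\infty}\P\big(|w|\le j_0^{-3}A_{j_0}\big)\le C/j_0+Cj_0^{14}\ell_{j_0}^2 .
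\]
These constants do not depend on $\lambda$. Choose $j_0$ so that the right side is at most $1/10$, and then choose $\lambda$ so that $j_0^{-3}A_{j_0}=2R_0$.
\end{proof}

\begin{lem}\label{lem:rep}
Fix an admissible label. Let $0\le u\le1$ be an adapted, weakly continuous solution of the stochastic kinetic equation in the variable $q$. Let its datum be $u_0$, and let its source $g$ be locally integrable in mean. For $R\ge1$ and $R'\ge2R+2$,
\[
\limsup_{J\to\infty}\E\|\varrho*(u(t_1)-P^Ju_0)\|_{L^1(\Box_R)}\le\mathfrak e:=\E\int_0^{t_1}\!\!\int_{\Box_{2R'}}|g|+\frac{CR^2A^2}{R'^2}.
\]
\end{lem}

\begin{proof}
Let $\tau_J$ be a time between layers $J$ and $J+1$. On $[0,\tau_J]$ the coefficients are smooth. For $\chi\in C_c^\infty$, the process $\chi_t=\chi\circ(\Phi_t^J)^{-1}$ is then a smooth, compactly supported solution without source \cite{Ku}. After stopping, apply It\^o's product rule to the pairing of $H^{-N}$ with $H^N$, for large $N$. The transport and correction terms cancel, leaving $d\la u,\chi_t\ra=\la g,\chi_t\ra\,dt$. Hence
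\begin{equation}\label{lag}
u(\tau_J)\circ\Phi^J_{\tau_J}=u_0+\int_0^{\tau_J}g(t)\circ\Phi_t^J\,dt .
\end{equation}

On $[\tau_J,t_1]$, test the equation with translates of $\varrho$, transported backward from $t_1$ by free motion. Since $u$ is bounded and $\sum_{j>J}A_j^2\to0$, the stochastic integral and the It\^o correction tend to zero in mean. Thus
\[
\varrho*u(t_1)=\varrho*(u^J+g^J)+o(1)\quad\text{in }L^1(\Omega\times\Box_R).
\]
Here $u^J$ is the free transport of $u(\tau_J)$ to time $t_1$, and $g^J$ is the integral of $g$ over $[\tau_J,t_1]$ along free trajectories.

Consider the backward trajectory from a point of $\Box_{R+1}$. By Doob's inequality, it leaves $\Box_{2R'}$ with probability at most $CA^2/R'^2$. On that event, use $|u^J-P^Ju_0|\le1$. Otherwise, bound this difference using \eqref{lag}. Integrating over $\Box_{R+1}$ and using preservation of area gives the claim.
\end{proof}

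\subsection{Proof of Theorem \ref{thm:sharp}}

Put $u_0=\Gamma_1(f_0)$. Choose a bounded set $\mathcal S$ of labels with $\nu<v_1<5\nu/4$ such that
\[
m_0=\int_{\mathcal S\times\R^2}u_0^2>0 .
\]
Choose $R_0$ so that the part of this integral with $q\notin\Box_{R_0}$ is at most $m_0/100$. Fix $j_0$ and $\lambda$ by Lemma \ref{lem:mix}. Finally, fix $R$ so large that every $\Phi^J_{t_1}$ maps each point of $\Box_{R_0}$ into $\Box_{R-1}$ with probability at least $9/10$. None of these choices depends on $\ep$.

Suppose that, along a sequence $\ep\to0$, there are solutions $f$ which satisfy \eqref{en} and have $\mu_\Gamma=0$ for all $\Gamma\in\mathcal R_+$. Set $u=\Gamma_1(f)$ and $g=\Gamma_1'(f)\B(f,f)$. We first show that collisions are negligible:
\begin{equation}\label{small}
\E\int_0^{\ep/\nu}\!\!\int_{B_r}|g|\to0\quad\text{for every }r .
\end{equation}
Since $c=0$ and $\|a\|_\infty\le C/\ep$, \eqref{en} bounds the mean energy on $[0,\ep/\nu]$ uniformly in $\ep$. So the renormalized loss terms contribute $O(\ep)$. For the gain term, use \eqref{ren} with $\Gamma_m$ and a radially decreasing cut-off $\chi_r=\chi(z/r)$. By conservation of mass,
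\[
\E\int_0^{\ep/\nu}\!\!\int\chi_r\,\Gamma_m'(f)\,Q\le\|f_0\|_1-\la\Gamma_m(f_0),\chi_r\ra+Cr^{-2}+C_{m,r}\,\ep .
\]
The left side increases with $m$ and $r$. Letting $\ep\to0$ and then $m,r\to\infty$ proves \eqref{small}.

Both $\Gamma_1$ and $2\Gamma_1-\Gamma_1^2$ belong to $\mathcal R_+$. Hence $u$ and $u^2$ solve the stochastic kinetic equation with sources $g$ and $2ug$, respectively. Choose $t_1\in(3\ep/4\nu,4\ep/5\nu)$ at which both agree almost surely with their weakly continuous versions. In the variables $(t,\mathfrak z,q)$, the equation contains no derivative in $\mathfrak z$. By the stochastic Fubini theorem, Lemma \ref{lem:rep} therefore applies to $u$ and to $u^2$, for almost every admissible label.

For $u$, combine Lemmas \ref{lem:mix} and \ref{lem:rep}, and then let $\varrho$ tend to a Dirac mass. With norms taken in $q$, this gives
\[
\E\int_{\Box_R}u(t_1)^2dq\le\tfrac1{10}\|u_0\|_2^2+2\|u_0\|_2\|u_0\1_{|v_2|>R_0}\|_2+2\mathfrak e .
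\]
For $u^2$, Lemma \ref{lem:rep} and the choice of $R$ give
\[
\E\int_{\Box_R}u(t_1)^2dq\ge\tfrac9{10}\int_{\Box_{R_0}}u_0^2\,dq-2\mathfrak e .
\]

Integrate these inequalities over the admissible labels in $\mathcal S$. As $\ep\to0$, the indicator of that set converges weakly-$*$ to $\frac14\1_{\mathcal S}$. By the Cauchy--Schwarz inequality and \eqref{small},
\[
\frac14\Big(\frac9{10}\cdot\frac{99}{100}-\frac1{10}-\frac2{10}\Big)m_0\le\frac{C|\mathcal S|R^2A^2}{R'^2}.
\]
This is false for large $R'$. Hence the force constructed above has the required properties for all sufficiently small $\ep$. \qed

\end{document}
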